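\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,bm,cite,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathsf{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{The sharp number of random Gaussian projections for recovering complex exponential signals by Hankel nuclear norm minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how many scaled Gaussian projections Hankel nuclear norm minimization needs to recover a sum of $R$ complex exponentials of length $2N-1$. Cai, Qu, Xu and Ye proved that $O(R\ln^2N)$ projections suffice, and a later estimate for random Hankel matrices lowers this to $O(R\ln N)$. We show that, as $N/R\to\infty$, any given signal is robustly recovered from $(1+o(1))R\ln(N/R)$ projections, and that the constant $1$ is best possible. More precisely, for every signal the transition from failure to success occurs at $\kappa L+O(RL^{5/6})$ projections, where $L=\ln(eN/R)$ and $\kappa\in[1,R]$ is the squared length of the shortest subgradient of the objective. Nothing is assumed about separation, damping or amplitudes. We also prove that $O(R\ln(eN/R))$ projections recover all Hankel or Toeplitz matrices of rank $R$ simultaneously. The main tool is an approximate simultaneous block diagonalization of all Hankel matrices, with blocks whose size does not depend on $N$.
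\end{abstract}

\section{Introduction}

Sums of a few complex exponentials are a standard signal model in spectral estimation \cite{CC}, in nuclear magnetic resonance (NMR) spectroscopy \cite{Qu} and in the identification of linear systems \cite{SOF}. Measurements are costly in these applications, so one wants to know exactly how many of them a reconstruction method requires.

Let $\hat{\bm x}\in\mathbb C^{2N-1}$ have entries
\begin{equation}\label{eq:signal}
\hat x_j=\sum_{k=1}^Rc_kz_k^j,\qquad j=0,1,\ldots,2N-2,
\end{equation}
with distinct $z_k\in\mathbb C$, nonzero $c_k\in\mathbb C$ and $R\le N$. We observe a vector $\bm b\in\mathbb C^M$ with $\|\bm b-\mathcal A\hat{\bm x}\|_2\le\delta$, where $\mathcal A$ is a known matrix. Write $\bm H(\bm x)=[x_{i+j}]_{i,j=0}^{N-1}$. Since $\bm H(\hat{\bm x})$ has rank $R$, a natural estimate of $\hat{\bm x}$ is a solution of
\begin{equation}\label{eq:min}
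\min_{\bm x}\|\bm H(\bm x)\|_*\qquad\mbox{subject to}\quad\|\mathcal A\bm x-\bm b\|_2\le\delta .
\end{equation}

Cai, Qu, Xu and Ye \cite{CQXY} proved that \eqref{eq:min} recovers $\hat{\bm x}$ robustly from $O(R\ln^2N)$ measurements when $\mathcal A$ is a suitably scaled Gaussian matrix. The same order appears in later work on multi-input systems \cite{SOF}, on rank-one measurements of Toeplitz matrices \cite{HL}, and on the lifted restricted isometry property \cite{WCXY}. It is also shown in \cite{SOF} that the scaling cannot be dropped.

One logarithm can be removed with known tools. The proof in \cite{CQXY} rests on the expected spectral norm of a weighted Gaussian Hankel matrix. A theorem of Nishry and Paquette \cite{NP}, applied to the two triangular halves of that matrix, bounds this norm by $O(\sqrt{\ln N})$. We therefore take $O(R\ln N)$, with an unspecified constant, as the bound to improve. The spectral norm cannot give a better order, because the first column of the matrix already has length of order $\sqrt{\ln N}$.

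The contribution of this paper is to locate the threshold itself. With $L=\ln(eN/R)$, we prove that for every signal \eqref{eq:min} passes from failure to success at
$$
M=\kappa L+O(RL^{5/6}),
$$
where $\kappa\in[1,R]$ is an explicit parameter of the signal. The worst case is $(1+o(1))R\ln(N/R)$ as $N/R\to\infty$. Two classes of signals illustrate the result.

\begin{itemize}
\item {\bf Complex sinusoids.} Let $z_k=e^{2\pi\imath f_k}$. If the $f_k$ are known to be multiples of $1/N$, one can use complex $\ell_1$ minimization, whose transition in the very sparse regime is near $R\ln(N/R)$ \cite{MAYB}. Off the grid, Heckel and Soltanolkotabi \cite{HS} proved that atomic norm minimization succeeds with $O(R\ln N)$ Gaussian measurements if the frequencies are separated. We show that, to leading order, \eqref{eq:min} needs no more measurements for arbitrary frequencies than $\ell_1$ minimization needs on the grid. For widely separated frequencies it cannot do with fewer.

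\item {\bf Damped exponentials.} Our upper bound holds unchanged when $|z_k|\ne1$, as in NMR spectroscopy, and it needs no incoherence condition of the kind used in \cite{CC}. Some of these signals are strictly easier than sinusoids. For real $z_k$ and positive $c_k$ we have $\kappa\le2+\ln N$, so $o(RL)$ measurements suffice when $\ln N\ll R\ll N$. As in \cite{CQXY}, our results concern Gaussian projections, and they do not cover the sampling of entries studied in \cite{CC,Qu}.
\end{itemize}

Section \ref{sec:main} states the main results, and Section \ref{sec:proof} proves the main theorem. Section \ref{sec:ext} gives a uniform guarantee for approximately low-rank Hankel and Toeplitz matrices. Section \ref{sec:ex} evaluates $\kappa$ on examples.

\section{Model and Main Results}\label{sec:main}

Indices of vectors and matrices start from $0$, and $N\ge2$. For matrices, $\|\cdot\|_2$, $\|\cdot\|_F$ and $\|\cdot\|_*$ are the spectral, Frobenius and nuclear norms. We use the real inner product $\ip{\bm X}{\bm Y}=\operatorname{Re}\tr(\bm X^*\bm Y)$ for both matrices and vectors. The letter $C$ denotes a universal constant that may change from line to line.

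Let $K_n=\min(n+1,2N-1-n)$ be the length of the $n$-th anti-diagonal, and put
$$
\mathcal D=\operatorname{diag}(\sqrt{K_0},\ldots,\sqrt{K_{2N-2}}),\qquad \G\bm y=\bm H(\mathcal D^{-1}\bm y).
$$
Then $\G$ is an isometry from $\mathbb C^{2N-1}$ onto the Hankel matrices. We use the measurement model of \cite{CQXY} throughout: $\mathcal A=\mathcal B\mathcal D$, where the real and imaginary parts of the entries of $\mathcal B\in\mathbb C^{M\times(2N-1)}$ are independent $\mathcal N(0,1)$ variables.

Let $\hat{\bm H}=\bm H(\hat{\bm x})$ have rank $R\ge1$. It is complex symmetric, so it has a singular value decomposition of Takagi form $\hat{\bm H}=\bm U\bm\Sigma\bm U^T$, with $\bm U\in\mathbb C^{N\times R}$ and $\bm U^*\bm U=\bm I$. The subdifferential of the nuclear norm at $\hat{\bm H}$ is
$$
\mathfrak S=\{\bm U\bm U^T+\mathcal P\bm W~|~\|\bm W\|_2\le1\},\qquad\mbox{where}\quad \mathcal P\bm W=(\bm I-\bm U\bm U^*)\bm W(\bm I-\bm U\bm U^*)^T .
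$$
Its elements have spectral norm $1$. Define
\begin{equation}\label{eq:kappa}
\kappa=\min_{\bm Z\in\mathfrak S}\|\G^*\bm Z\|_2^2,\qquad L=\ln(eN/R).
\end{equation}
The choice $\bm Z=\bm U\bm U^T$ and the identity $\ip{\G^*\bm Z}{\mathcal D\hat{\bm x}}=\|\hat{\bm H}\|_*$, valid on $\mathfrak S$, show that
$$
1\le\|\hat{\bm H}\|_*^2/\|\hat{\bm H}\|_F^2\le\kappa\le R .
$$

\begin{theorem}\label{thm:main}
There are universal constants $C_1,C_2>0$ with the following property. Let $\hat{\bm x}\in\mathbb C^{2N-1}$ be any vector such that $\bm H(\hat{\bm x})$ has rank $R\ge1$, and let $\epsilon>0$.
\begin{enumerate}
\item[(a)] If
$$
\sqrt M\ge\sqrt{\kappa L}+C_1\sqrt R\,L^{1/3}+2\epsilon,
$$
then the following holds with probability at least $1-3e^{-\epsilon^2/36}$. Whenever $\|\bm b-\mathcal A\hat{\bm x}\|_2\le\delta$, every solution $\tilde{\bm x}$ of \eqref{eq:min} satisfies
$$
\|\mathcal D(\tilde{\bm x}-\hat{\bm x})\|_2\le2\delta/\epsilon .
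$$
In particular, $\hat{\bm x}$ is the unique solution when $\delta=0$.
\item[(b)] If
$$
\sqrt M\le\sqrt{\kappa L}-C_2\sqrt\kappa-\epsilon,
$$
then, with probability at least $1-2e^{-\epsilon^2}$, $\hat{\bm x}$ is not a solution of \eqref{eq:min} with $\bm b=\mathcal A\hat{\bm x}$ and $\delta=0$.
\end{enumerate}
\end{theorem}

The two bounds agree to leading order whenever $\kappa L^{1/3}/R\to\infty$. This includes every signal of bounded rank as $N\to\infty$. For smaller $\kappa$ the theorem locates the transition only up to the additive error $O(RL^{5/6})$, and we do not claim that this error is optimal. In the worst case the answer is as follows.

\begin{corollary}\label{cor:sharp}
Fix $\gamma\in(0,1)$. Consider noise-free measurements of any sequence of signals \eqref{eq:signal} with $N/R\to\infty$.
\begin{enumerate}
\item[(a)] If $M\ge(1+\gamma)R\ln(N/R)$, the probability of exact recovery tends to $1$.
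\item[(b)] Let $z_k=e^{2\pi\imath f_k}$. Suppose that the $f_k$ are multiples of $1/N$, or that their minimum wrap-around distance $\Delta$ satisfies $N\Delta\to\infty$. If $M\le(1-\gamma)R\ln(N/R)$, the probability of exact recovery tends to $0$, whatever the amplitudes $c_k$.
\end{enumerate}
\end{corollary}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

As in \cite{CRPW,CQXY}, we bound the minimum gain of $\mathcal B$ on a descent cone. The new step is to put all Hankel matrices in nearly block diagonal form with small blocks. In that form the nuclear norm acts as a group $\ell_1$ norm, and the signal is concentrated on few groups.

\subsection{Descent cone and Gaussian tools}

Fix a minimizer $\bm Z$ in \eqref{eq:kappa}, and put $\bm s=\G^*\bm Z$ and $\bm e=\bm s/\sqrt\kappa$. (The shortest subgradient plays a related role in the risk bounds of \cite{GLCS}.) Define the closed cone
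$$
\mathfrak T=\{\bm y~|~\ip{\bm Z'}{\G\bm y}\le0\mbox{ for all }\bm Z'\in\mathfrak S\}
=\{\bm y~|~\ip{\bm U\bm U^T}{\G\bm y}+\|\mathcal P\G\bm y\|_*\le0\}.
$$
For any matrix $\bm X$, the difference $\bm X-\mathcal P\bm X$ has rank at most $2R$ and Frobenius norm at most $\|\bm X\|_F$. Hence
\begin{equation}\label{eq:cone}
\|\G\bm y\|_*\le(\sqrt{2R}+\sqrt R)\|\bm y\|_2\le3\sqrt R\,\|\bm y\|_2,\qquad \bm y\in\mathfrak T .
\end{equation}

A \emph{standard complex Gaussian} vector or matrix has independent $\mathcal N(0,1/2)$ real and imaginary parts. Thus $\bm B=\mathcal B/\sqrt2$ is standard, and $\bm g$ will denote a standard vector in $\mathbb C^{2N-1}$. The Gaussian width of $\Omega\subset\mathbb R^p$ is $w(\Omega)=\E\sup_{\bm a\in\Omega}\bm\xi^T\bm a$, where $\bm\xi\sim\mathcal N(\bm0,\bm I)$. For $\Omega\subset\mathbb C^{2N-1}=\mathbb R^{4N-2}$ it equals $\sqrt2\,\E\sup_{\bm y\in\Omega}\ip{\bm g}{\bm y}$. We use four standard facts.
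\begin{enumerate}
\item[(G1)] If $F$ is a real $\ell$-Lipschitz function of a standard complex Gaussian vector, then $\mathsf P(F>\E F+\ell t)\le e^{-t^2}$ for $t\ge0$ \cite{BLM}.
\item[(G2)] Let $\bm\Gamma\in\mathbb R^{n\times p}$ have independent $\mathcal N(0,1)$ entries, and let $\Omega_1\subset\mathbb R^p$ and $\Omega_2\subset\mathbb R^n$ be nonempty compact sets of unit vectors. Gordon's comparison inequality \cite{Gor} and Gaussian concentration give, with probability at least $1-e^{-t^2/2}$,
$$
\min_{\bm a\in\Omega_1}\max_{\bm a'\in\Omega_2}\ip{\bm a'}{\bm\Gamma\bm a}\ge w(\Omega_2)-w(\Omega_1)-t .
$$
\item[(G3)] A complex matrix $\bm Y$ of size at most $d\times d$ with centered, jointly Gaussian entries satisfies $\E\|\bm Y\|_2\le\sqrt{2v\ln(2d)}$, where $v=\max(\|\E\bm Y\bm Y^*\|_2,\|\E\bm Y^*\bm Y\|_2)$ \cite[Theorem 4.1.1]{Tro}.
\item[(G4)] The unit sphere of $\mathbb R^n$ has width between $\sqrt{n-1}$ and $\sqrt n$. The maximum of $q\ge1$ independent $\mathcal N(0,1)$ variables has mean at least $\sqrt{2\ln q}-C$.
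\end{enumerate}

\subsection{Reduction to rank-one Hankel matrices}

Let $\mathfrak A$ be the set of Hankel matrices of the form $\bm u\bm u^T$ with $\|\bm u\|_2=1$. It is compact and invariant under multiplication by scalars of modulus one. The next lemma is a finite version of the atomic decomposition of trace class Hankel operators \cite{CR,Pel,BW}, which was applied to system identification in \cite{SBTR}. The weighted averaging in its proof comes from that theory.

\begin{lemma}\label{lem:atom}
For every $\bm X\in\mathbb C^{N\times N}$ there is a matrix $\bm X^\sharp$ such that
$$
\G^*\bm X^\sharp=\G^*\bm X,\qquad \|\bm X^\sharp\|_2\le7\max_{\bm A\in\mathfrak A}\ip{\bm X}{\bm A},\qquad\|\bm X^\sharp\|_F^2\le2\|\G^*\bm X\|_2^2 .
$$
Moreover, every Hankel matrix $\bm H$ belongs to $7\|\bm H\|_*\operatorname{conv}(\mathfrak A)$.
\end{lemma}
\begin{proof}
Let $\mu$ denote the maximum. Put $p_n=\sum_{i+j=n}X_{ij}$ and $p(z)=\sum_np_nz^n$. Taking $\bm u$ proportional to $(\bar z^j)_{j<N}$ gives $|p(z)|\le\mu\sum_{j<N}|z|^{2j}$. We build a matrix with anti-diagonal sums $p_n$ from three pieces.

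The first piece is $X^{(0)}_{ij}=p_{i+j}/N$. By Parseval's identity, $\|\bm X^{(0)}\|_2\le\max_{|z|=1}|p(z)|/N\le\mu$. Its anti-diagonal sums are $K_np_n/N$.

Next let $q_n=(1-K_n/N)p_n$ for $n<N$, and $q_n=0$ otherwise. On each circle centered at $0$, the polynomial $q(z)=\sum_nq_nz^n$ is the convolution of $p$ with the kernel $N^{-1}|\sum_{j=0}^{N-2}e^{\imath j\theta}|^2$. This kernel is nonnegative and has mean less than $1$, so $|q(z)|\le\mu/(1-|z|^2)$ for $|z|<1$. Define
$$
X^{(1)}_{ij}=\frac{6(i+1)(j+1)}{(n+1)(n+2)(n+3)}\,q_n,\qquad n=i+j .
$$
Its anti-diagonal sums are $q_n$. For a vector $\bm u$ put $\phi_{\bm u}(z)=\sum_i(i+1)u_i\bar z^i$, and let $dA$ be normalized area measure on the unit disk. Integrating monomials gives
$$
\bm u^T\bm X^{(1)}\bm v=3\int q\,\phi_{\bm u}\phi_{\bm v}\,(1-|z|^2)^2\,dA,\qquad
\int|\phi_{\bm u}|^2(1-|z|^2)\,dA=\sum_i\frac{i+1}{i+2}|u_i|^2 .
$$
The Cauchy--Schwarz inequality now yields $\|\bm X^{(1)}\|_2\le3\mu$.

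Reversing the order of both rows and columns preserves $\mathfrak A$. The same construction therefore gives $\bm X^{(2)}$, with $\|\bm X^{(2)}\|_2\le3\mu$, which is supported on the anti-diagonals $n\ge N$ and has sums $(1-K_n/N)p_n$ there.

Set $\bm X^\sharp=\bm X^{(0)}+\bm X^{(1)}+\bm X^{(2)}$. The first two claims follow. The entries of $\bm X^\sharp$ on the $n$-th anti-diagonal are $p_n$ times nonnegative weights that sum to $1$. Since $(i+1)(j+1)\le(n+2)^2/4$, these weights are at most $3/(2K_n)$. Hence $\|\bm X^\sharp\|_F^2\le\frac32\sum_n|p_n|^2/K_n=\frac32\|\G^*\bm X\|_2^2$.

Finally, for Hankel $\bm H$ and every $\bm X$ we have $\ip{\bm X}{\bm H}=\ip{\bm X^\sharp}{\bm H}\le7\|\bm H\|_*\max_{\bm A\in\mathfrak A}\ip{\bm X}{\bm A}$. The separation theorem gives the last claim.
\end{proof}

\subsection{Simultaneous block diagonalization of Hankel matrices}

Let $\{\bm P_\alpha\}$ be nonzero orthogonal projectors on $\mathbb C^N$ with mutually orthogonal ranges and sum $\bm I$. There are at most $N$ of them. Write
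$$
\bm X_\alpha=\bm P_\alpha\bm X\bm P_\alpha^T,\qquad\Phi\bm X=\sum_\alpha\bm X_\alpha .
$$
Then $\Phi$ is an orthogonal projector on $\mathbb C^{N\times N}$, and $\|\Phi\bm X\|_*=\sum_\alpha\|\bm X_\alpha\|_*\le\|\bm X\|_*$. For the inequality, average $(\sum\pm\bm P_\alpha)\bm X(\sum\pm\bm P_\alpha)^T$ over all choices of signs, with the same signs on both sides. These facts also hold for sums over a subset of the indices.

We choose the projectors at random, independently of all Gaussian variables, and write $\E_\omega$ for the expectation over this choice. The construction combines a randomly shifted partition, a classical device \cite{HM}, with localization in a Fourier basis, which Sen and Vir\'ag \cite{SV} used for random Toeplitz matrices.

\begin{theorem}\label{thm:block}
Let $T\ge10$ and $d=\lceil e^{2T}\rceil$. There is a random family $\{\bm P_\alpha\}$ as above, with all ranks at most $d$, such that:
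\begin{enumerate}
\item[(a)] The matrix $\bm\Lambda=\E_\omega\,\G^*\Phi\G$ is diagonal, with diagonal entries in $[1-5/T,1]$. In particular, $\E_\omega\|\bm H-\Phi\bm H\|_F^2\le(5/T)\|\bm H\|_F^2$ for every Hankel matrix $\bm H$.
\item[(b)] For each $\alpha$, the vectors in the range of $\bm P_\alpha$ are supported in an interval $J$ such that $\sum_{j\in J}1/K_{i+j}\le2T$ for all $i$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\psi(j)=\ln\frac{j+1}{N-j}$, an increasing function on $\{0,\ldots,N-1\}$. Let $\zeta$ and $\theta$ be independent and uniform on $[0,T)$ and $[0,2\pi)$. Partition $\{0,\ldots,N-1\}$ into intervals $J$ according to the value of $\lfloor(\psi(j)+\zeta)/T\rfloor$. On an interval $J$ of size $m$, take the Fourier basis
$$
\bm f_l=m^{-1/2}(e^{2\pi\imath lj/m})_{j\in J},\qquad l=0,\ldots,m-1,
$$
extended by zero. Split the values of $l$ into $\lceil m/d\rceil$ runs of at most $d$ consecutive integers. Let the $\bm P^0_\alpha$ project onto the spans of these runs, over all $J$, and let $\Phi^0$ be the associated map. Finally, set $\bm P_\alpha=\bm D_\theta\bm P_\alpha^0\bm D_\theta^*$, where $\bm D_\theta=\operatorname{diag}(e^{\imath j\theta})$.

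If $J=\{a,\ldots,b\}$, then $\ln\frac{b+1}{a+1}+\ln\frac{N-a}{N-b}<T$. Since $K_{i+j}\ge\min(j+1,N-j)$, we obtain
$$
\sum_{j\in J}\frac1{K_{i+j}}\le\sum_{j\in J}\Big(\frac1{j+1}+\frac1{N-j}\Big)\le2+T,
$$
which proves (b). For $j\in J$ we also have $|J|\le b+1\le e^T(j+1)$ and $|J|\le N-a\le e^T(N-j)$. Hence
\begin{equation}\label{eq:size}
|J|\le e^TK_{i+j}\qquad\mbox{for all }j\in J\mbox{ and all }i .
\end{equation}

Let $\bm E_n$ be the matrix with entries $K_n^{-1/2}$ on the $n$-th anti-diagonal and zeros elsewhere. We have $\Phi\bm X=\bm D_\theta\Phi^0(\bm D_\theta^*\bm X\bm D_\theta^*)\bm D_\theta$ and $\bm D_\theta\bm E_n\bm D_\theta=e^{\imath n\theta}\bm E_n$. Averaging over $\theta$ shows that $\bm\Lambda$ is diagonal, with
$$
1-\Lambda_{nn}=\E_\omega\|\bm E_n-\Phi^0\bm E_n\|_F^2 .
$$
This error is the sum of two parts, one outside the squares $J\times J$ and one inside them.

\emph{Outside the squares.} Two indices $i,j$ lie in different intervals with probability at most $|\psi(i)-\psi(j)|/T$. Suppose that $i+j=n\le N-1$, and put $c=N-1-n\ge0$. Then
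$$
|\psi(i)-\psi(j)|=\Big|\ln\frac{i+1}{j+1}+\ln\frac{c+i+1}{c+j+1}\Big|\le2\Big|\ln\frac{i+1}{j+1}\Big|\le2\ln\frac{K_n}{i+1}+2\ln\frac{K_n}{j+1}.
$$
Since $K^K/K!\le e^K$, the average of the right side over the anti-diagonal is at most $4$. The case $n>N-1$ follows from $\psi(N-1-j)=-\psi(j)$. This part thus contributes at most $4/T$.

\emph{Inside the squares.} The $n$-th anti-diagonal meets at most one square $J\times J$, since $n/2$ must lie in the convex hull of $J$. Let $m=|J|$. Nothing is lost if $m\le d$, so assume $m>d$. The set $J\cap(n-J)$ is an interval. If $l$ and $l'$ have cyclic distance $h\ge1$ modulo $m$, summing a geometric series gives
$$
|\bm f_l^*\bm E_n\overline{\bm f_{l'}}|\le\frac1{\sqrt{K_n}\,m\sin(\pi h/m)}\le\frac1{2h\sqrt{K_n}} .
$$
There are at most $2m/d$ runs. So at most $2\min(m,2hm/d)$ ordered pairs $(l,l')$ at distance $h$ belong to different runs, and $\Phi^0$ removes only the coefficients of such pairs. By \eqref{eq:size}, the loss is at most
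$$
\frac1{K_n}\Big(\sum_{h\le d}\frac m{dh}+\sum_{h>d}\frac m{2h^2}\Big)\le\frac{m}{K_nd}\Big(\ln d+\frac32\Big)\le e^{-T}(2T+2)\le\frac1T .
$$
Adding the two parts proves (a).
\end{proof}

\subsection{Structure of the descent directions}

From now on we use Theorem \ref{thm:block} with
$$
T=10L^{1/3},\qquad\eta=T^{-1/2}.
$$
Lemma \ref{lem:atom} gives a matrix $\bm Z^\sharp$ with $\G^*\bm Z^\sharp=\bm s$, $\|\bm Z^\sharp\|_2\le7$ and $\|\bm Z^\sharp\|_F^2\le2R$. Call $\alpha$ \emph{heavy} if
$$
\|\bm P_\alpha\bm U\|_F^2+\|\bm P_\alpha\bm Z^\sharp\|_F^2>\eta^4,
$$
and \emph{light} otherwise. There are at most $3RT^2$ heavy indices. Write $\Phi=\Phi_1+\Phi_2$, where $\Phi_1$ sums over the heavy indices and $\Phi_2$ over the light ones.

The next lemma bounds the light part of a descent direction by a single linear functional. The coefficient $1$ in front of that functional is what produces the sharp constant.

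\begin{lemma}\label{lem:light}
For every unit vector $\bm y\in\mathfrak T$,
$$
\E_\omega\|\Phi_2\G\bm y\|_*\le-\ip{\bm s}{\bm y}+C\eta\sqrt R .
$$
\end{lemma}
\begin{proof}
\emph{Step 1.} We first show that every Hankel matrix $\bm H$ satisfies
\begin{equation}\label{eq:semi}
\E_\omega\|\bm H-\Phi\bm H\|_*+\E_\omega|\ip{\bm Z}{\Phi_2\bm H}|\le C\eta\|\bm H\|_* .
\end{equation}
The left side is a real seminorm. By Lemma \ref{lem:atom}, it is enough to consider $\bm A=\bm u\bm u^T\in\mathfrak A$. Let $\beta$ maximize $\|\bm P_\beta\bm u\|_2$, and put $\rho=\|\bm A-\bm A_\beta\|_*$. Since $\|\Phi\bm A\|_F^2=\sum_\alpha\|\bm P_\alpha\bm u\|_2^4\le\|\bm P_\beta\bm u\|_2^2$, we have
$$
\rho\le2\|\bm u-\bm P_\beta\bm u\|_2\le2\|\bm A-\Phi\bm A\|_F .
$$
Theorem \ref{thm:block}(a) gives $\E_\omega\rho\le5\eta$. As $\Phi$ fixes $\bm A_\beta$, we have $\|\bm A-\Phi\bm A\|_*\le2\rho$.

If $\beta$ is heavy, then $\Phi_2\bm A_\beta=\bm0$, so $|\ip{\bm Z}{\Phi_2\bm A}|\le\rho$. If $\beta$ is light, then $\|\bm A-\Phi_2\bm A\|_*\le2\rho$. Since $\bm A$ is Hankel, $\ip{\bm Z}{\bm A}=\ip{\bm Z^\sharp}{\bm A}$, and therefore
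$$
|\ip{\bm Z}{\Phi_2\bm A}|\le2\rho+|\ip{\bm Z^\sharp}{\bm A-\bm A_\beta}|+|\ip{\bm Z^\sharp}{\bm A_\beta}|\le9\rho+\eta^2 .
$$
Taking expectations proves \eqref{eq:semi}.

\emph{Step 2.} Fix the projectors, and let $\bm P$ be the sum of the light ones. Let $\bm S$ be the spectral projector of $\bm P\bm U\bm U^*\bm P$ for the eigenvalues larger than $\eta^2$. Then $\bm S\preceq\bm P$ and $\bm S\preceq\eta^{-2}\bm P\bm U\bm U^*\bm P$. So $\bm Q=\bm I-\bm P+\bm S$ is an orthogonal projector whose range contains that of every heavy $\bm P_\alpha$, and
\begin{equation}\label{eq:Q}
\|(\bm I-\bm Q)\bm U\|_2=\|(\bm I-\bm S)\bm P\bm U\|_2\le\eta,\qquad
\|\bm Q\bm P_\alpha\|_2\le\eta^{-1}\|\bm U^*\bm P_\alpha\|_2\le\eta\quad(\alpha\mbox{ light}).
\end{equation}

Let $\bm H=\G\bm y$. Choose $\bm X$ with $\|\bm X\|_2\le1$ and $\ip{\bm X}{\Phi_2\bm H}=\|\Phi_2\bm H\|_*$, and define
$$
\bm Z'=\bm Q\bm Z\bm Q^T+(\bm I-\bm Q)\bm X(\bm I-\bm Q)^T .
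$$
Then $\|\bm Z'\|_2\le1$. We check that $\bm Z'$ is close to $\mathfrak S$. Since $\bm Z\overline{\bm U}=\bm U$,
$$
\bm Z'\overline{\bm U}-\bm U=\big((\bm I-\bm Q)\bm X-\bm Q\bm Z\big)\overline{(\bm I-\bm Q)\bm U}-(\bm I-\bm Q)\bm U,
$$
which has spectral norm at most $3\eta$. The same argument applied to the transposes gives $\|\bm U^*\bm Z'-\bm U^T\|_2\le3\eta$. Every matrix $\bm W$ satisfies $\|\bm W-\mathcal P\bm W\|_2\le\|\bm U^*\bm W\|_2+\|\bm W\overline{\bm U}\|_2$. With $\bm W=\bm Z'-\bm U\bm U^T$, this shows that $\bm Z'$ is within $6\eta$ of $\bm U\bm U^T+\mathcal P\bm Z'\in\mathfrak S$. As $\bm y\in\mathfrak T$, we get
\begin{equation}\label{eq:almost}
\ip{\bm Z'}{\bm H}\le6\eta\|\bm H\|_* .
\end{equation}

\emph{Step 3.} For heavy $\alpha$ we have $\bm Z'_\alpha=\bm Z_\alpha$. For light $\alpha$, \eqref{eq:Q} gives $\|\bm Z'_\alpha-\bm X_\alpha\|_2\le2\eta+2\eta^2\le4\eta$. Hence
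$$
\ip{\bm Z'}{\Phi\bm H}\ge\ip{\bm Z}{\Phi_1\bm H}+\|\Phi_2\bm H\|_*-4\eta\|\bm H\|_* .
$$
Combining this with \eqref{eq:almost}, and writing $\Phi_1\bm H=\bm H-(\bm H-\Phi\bm H)-\Phi_2\bm H$, we obtain
$$
\|\Phi_2\bm H\|_*\le-\ip{\bm Z}{\bm H}+\ip{\bm Z}{\Phi_2\bm H}+2\|\bm H-\Phi\bm H\|_*+10\eta\|\bm H\|_* .
$$
Here $\ip{\bm Z}{\bm H}=\ip{\bm s}{\bm y}$. Take $\E_\omega$ and apply \eqref{eq:semi} and \eqref{eq:cone}.
\end{proof}

\subsection{Estimation of the Gaussian width}

\begin{lemma}\label{lem:gauss}
There is a function $\Xi(\bm g)\ge0$ with $\E\,\Xi(\bm g)\le3\sqrt R$ such that, for all $\bm g$ and all unit vectors $\bm y\in\mathbb C^{2N-1}$,
$$
\ip{\bm g}{\bm y}\le\sqrt L\;\E_\omega\|\Phi_2\G\bm y\|_*+CL^{1/3}\|\G\bm y\|_*+\Xi(\bm g).
$$
The same statement holds with $\Phi$ in place of $\Phi_2$, for any $1\le R\le N$ and without reference to a signal.
\end{lemma}
\begin{proof}
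Put $\bm Y=\G\bm\Lambda^{-1}\bm g$ and $\bm H=\G\bm y$. By the definition of $\bm\Lambda$,
\begin{equation}\label{eq:split}
\ip{\bm g}{\bm y}=\ip{\bm\Lambda^{-1}\bm g}{\bm\Lambda\bm y}=\E_\omega\sum_\alpha\ip{\bm Y_\alpha}{\bm H_\alpha}.
\end{equation}
Fix the projectors. The function $\bm g\mapsto\|\bm Y_\alpha\|_2$ is Lipschitz with constant $\ell=(1-5/T)^{-1}\le1+10/T\le2$. Let $\bm I_J$ be the coordinate projector onto the interval in Theorem \ref{thm:block}(b). Then $\bm P_\alpha^T\preceq\bm I_J$, and $\E_{\bm g}\bm Y\bm I_J\bm Y^*$ is diagonal with entries at most $\ell^2\sum_{j\in J}1/K_{i+j}\le8T$. Thus $\|\E_{\bm g}\bm Y_\alpha\bm Y_\alpha^*\|_2\le8T$. The same bound holds for $\bm Y_\alpha^*\bm Y_\alpha$, because $\bm Y_\alpha$ is symmetric. In orthonormal bases of the ranges of $\bm P_\alpha$ and $\bm P_\alpha^T$, the matrix $\bm Y_\alpha$ has size at most $d\times d$. By (G3),
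$$
\E_{\bm g}\|\bm Y_\alpha\|_2\le\sqrt{16T\ln(2d)}\le7T .
$$
For $n\ge R$ put $\lambda(n)=7T+\ell\sqrt{\ln(dn/R)}$. By (G1),
$$
\E_{\bm g}\big(\|\bm Y_\alpha\|_2-\lambda(n)\big)_+^2\le\frac R{dn}\int_0^\infty2te^{-t^2/\ell^2}\,dt\le\frac{4R}{dn}.
$$
Set $\lambda_\alpha=\lambda(3RT^2)$ for heavy $\alpha$ and $\lambda_\alpha=\lambda(N)$ for light $\alpha$, and define
$$
\Xi(\bm g)=\E_\omega\Big(d\sum_\alpha(\|\bm Y_\alpha\|_2-\lambda_\alpha)_+^2\Big)^{1/2}.
$$
There are at most $3RT^2$ heavy and $N$ light indices, so $\E\,\Xi\le\sqrt{8R}$ by Jensen's inequality. Since $\bm H_\alpha$ has rank at most $d$,
$$
\ip{\bm Y_\alpha}{\bm H_\alpha}\le\lambda_\alpha\|\bm H_\alpha\|_*+\sqrt d\,(\|\bm Y_\alpha\|_2-\lambda_\alpha)_+\|\bm H_\alpha\|_F .
$$
Insert this in \eqref{eq:split}, and use the Cauchy--Schwarz inequality with $\sum_\alpha\|\bm H_\alpha\|_F^2\le1$. The result is
$$
\ip{\bm g}{\bm y}\le\lambda(3RT^2)\|\bm H\|_*+\lambda(N)\,\E_\omega\|\Phi_2\bm H\|_*+\Xi(\bm g).
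$$
Finally, $\ln d\le3T$ and $T=10L^{1/3}$ give
$$
\lambda(3RT^2)\le CL^{1/3},\qquad\lambda(N)\le7T+(1+10/T)(\sqrt L+\sqrt{3T})\le\sqrt L+CL^{1/3}.
$$
This proves the first statement. For the second, declare every index light.
\end{proof}

Define the convex, $1$-Lipschitz function
$$
F(\bm g)=\max_{\bm y\in\mathfrak T,\ \|\bm y\|_2=1}\ip{\bm g+\sqrt L\,\bm s}{\bm y}.
$$
Combining Lemmas \ref{lem:light} and \ref{lem:gauss} with \eqref{eq:cone} and $\eta\sqrt L\le L^{1/3}$, we obtain a universal constant $C_0\ge1$ such that
\begin{equation}\label{eq:key}
\E F(\bm g)\le r,\qquad\mbox{where}\quad r=C_0\sqrt R\,L^{1/3}.
\end{equation}

\subsection{Bound of the minimum gain}

As a real $2M\times(4N-2)$ matrix, $\mathcal B$ does not have independent entries. The sharp results for real Gaussian matrices \cite{CRPW,ALMT} therefore do not apply directly. Treating the real and imaginary parts separately, as in \cite{CQXY}, would lose a factor $2$ in $M$. We use that argument only for directions far from $-\bm e$, where there is room to spare. For the other directions we test against $\bm B\bm e$, in the spirit of the least squares certificates of \cite{CRe}.

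\begin{lemma}\label{lem:gain}
If $\sqrt M\ge\sqrt{\kappa L}+3r+2\epsilon$, then with probability at least $1-3e^{-\epsilon^2/36}$ we have $\|\mathcal B\bm y\|_2\ge\epsilon$ for all unit vectors $\bm y\in\mathfrak T$.
\end{lemma}
\begin{proof}
Put $\tau(\bm y)=-\ip{\bm e}{\bm y}$. For every vector $\bm h$ and every unit $\bm y\in\mathfrak T$,
\begin{equation}\label{eq:F}
\ip{\bm h}{\bm y}\le F(\bm h)+\sqrt{\kappa L}\,\tau(\bm y).
\end{equation}

Let $\Omega$ be the set of unit vectors in $\mathfrak T$ with $\tau\le1/2$, and suppose that it is nonempty. By \eqref{eq:key} and \eqref{eq:F}, $w(\Omega)\le\sqrt2(r+\sqrt{\kappa L}/2)\le2r+\sqrt{\kappa L}$. The real linear map $\bm y\mapsto\operatorname{Re}(\mathcal B\bm y)$ has an $M\times(4N-2)$ matrix with independent $\mathcal N(0,1)$ entries. By (G2) and (G4), with probability at least $1-e^{-\epsilon^2/2}$,
$$
\min_{\bm y\in\Omega}\|\mathcal B\bm y\|_2\ge\sqrt M-1-w(\Omega)-\epsilon\ge\epsilon .
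$$

For the remaining directions, put $\bm u=\bm B\bm e$ and write
$$
\bm B^*\bm u/\|\bm u\|_2=\|\bm u\|_2\,\bm e+\bm h,\qquad\bm h=(\bm I-\bm e\bm e^*)\bm B^*\bm u/\|\bm u\|_2 .
$$
The matrix $\bm B(\bm I-\bm e\bm e^*)$ is independent of $\bm u$, so $\bm h$ has the law of $(\bm I-\bm e\bm e^*)\bm g$. Jensen's inequality gives $\E F(\bm h)\le\E F(\bm g)\le r$. By (G1) and (G4), with probability at least $1-2e^{-\epsilon^2/36}$,
$$
F(\bm h)\le r+\epsilon/6\qquad\mbox{and}\qquad\|\bm u\|_2\ge\sqrt M-1-\epsilon/6\ge\sqrt{\kappa L}+2r+11\epsilon/6 .
$$
On this event, \eqref{eq:F} shows that every unit $\bm y\in\mathfrak T$ with $\tau(\bm y)\ge1/2$ satisfies
$$
\|\bm B\bm y\|_2\ge-\frac{\ip{\bm u}{\bm B\bm y}}{\|\bm u\|_2}=\|\bm u\|_2\tau(\bm y)-\ip{\bm h}{\bm y}\ge(\|\bm u\|_2-\sqrt{\kappa L})\tau(\bm y)-F(\bm h)\ge\frac{3\epsilon}4 .
$$
Hence $\|\mathcal B\bm y\|_2=\sqrt2\|\bm B\bm y\|_2\ge\epsilon$.
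\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of (a)]
Take $C_1=3C_0$, and let $\bm y=\mathcal D(\tilde{\bm x}-\hat{\bm x})$. Since $\hat{\bm x}$ is feasible, $\|\hat{\bm H}+\G\bm y\|_*\le\|\hat{\bm H}\|_*$. The subgradient inequality then gives $\bm y\in\mathfrak T$. On the event of Lemma \ref{lem:gain},
$$
\epsilon\|\bm y\|_2\le\|\mathcal B\bm y\|_2=\|\mathcal A\tilde{\bm x}-\mathcal A\hat{\bm x}\|_2\le2\delta .
$$
\end{proof}

\begin{proof}[Proof of (b)]
Let $\bm f_0,\ldots,\bm f_{N-1}$ be the Fourier basis of $\mathbb C^N$. The matrices $\bm f_l\bm f_l^T$ are Hankel and orthonormal in the complex sense. So the vectors $\bm a_l=\G^*(\bm f_l\bm f_l^T)$ are orthonormal, and the $\bm B\bm a_l$ are independent standard complex Gaussian vectors. Put
$$
\mu=\min_{\bm v\in\mathbb C^M,\ \|\bm v\|_2=1}\ \max_l\ \ip{\bm v}{\bm B\bm a_l}.
$$

Suppose that $\hat{\bm x}$ solves \eqref{eq:min} with $\delta=0$. The optimality condition gives $\bm v\in\mathbb C^M$ and $\bm Z'\in\mathfrak S$ with $\bm B^*\bm v=\G^*\bm Z'$. Then $\ip{\bm v}{\bm B\bm a_l}=\ip{\bm Z'}{\bm f_l\bm f_l^T}\le1$ for all $l$, so $\mu\|\bm v\|_2\le1$. Since $\bm s$ is the shortest vector of the convex set $\G^*\mathfrak S$, we also have $\ip{\bm B^*\bm v}{\bm s}\ge\kappa$, so $\|\bm v\|_2\|\bm B\bm e\|_2\ge\sqrt\kappa$. Recovery therefore implies
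\begin{equation}\label{eq:nec}
\sqrt\kappa\,\mu\le\|\bm B\bm e\|_2 .
\end{equation}

We now bound $\mu$ from below. Let $k=\lceil RL\rceil$ and $q=\lfloor N/k\rfloor$. Since $RL\le N$, we have $q\ge1$. The hypothesis of (b) gives $M\le k$ and $\epsilon^2\le k$. Fix $k$ disjoint groups of $q$ indices in $\{0,\ldots,N-1\}$. Let $\Omega_2\subset\mathbb R^N$ consist of the vectors that equal $k^{-1/2}$ at one index of each group and vanish elsewhere. By (G4), $w(\Omega_2)\ge\sqrt k(\sqrt{2\ln q}-C)$. Apply (G2) to the map $\bm v\mapsto(\sqrt2\ip{\bm v}{\bm B\bm a_l})_l$, with $\Omega_1$ the unit sphere of $\mathbb R^{2M}$ and $t=\sqrt{2k}$. With probability at least $1-e^{-k}\ge1-e^{-\epsilon^2}$,
$$
\sqrt{2k}\,\mu\ge\sqrt k(\sqrt{2\ln q}-C)-\sqrt{2M}-\sqrt{2k},
$$
and hence $\mu\ge\sqrt{\ln q}-C$. From $N/(4RL)\le q\le N/R$ we get $L-\ln(4eL)\le\ln q\le L$. Thus $\sqrt{\ln q}\ge(\ln q)/\sqrt L\ge\sqrt L-C$, and $\mu\ge\sqrt L-C'$ for a universal constant $C'$.

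By (G1), $\|\bm B\bm e\|_2\le\sqrt M+\epsilon$ with probability at least $1-e^{-\epsilon^2}$. Take $C_2=C'+1$. On the intersection of the two events, \eqref{eq:nec} fails.
\end{proof}

\section{Extension to Structured Low-Rank Matrix Reconstruction}\label{sec:ext}

Theorem \ref{thm:main} concerns one fixed matrix. At the cost of a constant factor, a single draw of $\mathcal A$ works for all Hankel matrices, including those that are only close to rank $R$. The next result keeps the probability and the noise bound of \cite[Theorem 1]{CQXY}, and replaces $\ln^2N$ by $\ln(eN/R)$. Write $\sigma_R(\bm X)$ for the sum of all singular values of $\bm X$ except the $R$ largest.

\begin{theorem}[Uniform Hankel Matrix Reconstruction]\label{thm:uniform}
There is a universal constant $C_3$ such that, if $1\le R\le N$, $\epsilon>0$ and
$$
M\ge\big(C_3\sqrt{R\ln(eN/R)}+\sqrt2\epsilon\big)^2+1,
$$
then the following holds with probability at least $1-2e^{-(M-1)/8}$. For all $\hat{\bm x}\in\mathbb C^{2N-1}$ and all $\bm b,\delta$ with $\|\bm b-\mathcal A\hat{\bm x}\|_2\le\delta$, every solution $\tilde{\bm x}$ of \eqref{eq:min} satisfies
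$$
\|\bm H(\tilde{\bm x})-\bm H(\hat{\bm x})\|_F\le\max\Big(\frac{2\delta}\epsilon,\ \frac{2\sigma_R(\bm H(\hat{\bm x}))}{\sqrt R}\Big).
$$
\end{theorem}
\begin{proof}
Let $\Omega$ be the set of unit vectors $\bm y$ with $\|\G\bm y\|_*\le4\sqrt R$. The second statement of Lemma \ref{lem:gauss} gives $w(\Omega)\le\frac12C_3\sqrt{RL}$ for a suitable $C_3$. Apply (G2) with $t=\frac12\sqrt{M-1}$ to each of $\operatorname{Re}(\mathcal B\bm y)$ and $\operatorname{Im}(\mathcal B\bm y)$. With the stated probability, both have norm at least $\frac12\sqrt{M-1}-w(\Omega)\ge\epsilon/\sqrt2$ on $\Omega$. Then $\|\mathcal B\bm y\|_2\ge\epsilon$ on $\Omega$.

Put $\bm X=\bm H(\tilde{\bm x}-\hat{\bm x})$ and $\sigma=\sigma_R(\bm H(\hat{\bm x}))$, and let $\bm H_R$ be the rank-$R$ truncated singular value decomposition of $\bm H(\hat{\bm x})$. Optimality of $\tilde{\bm x}$ gives $\|\bm H_R+\bm X\|_*\le\|\bm H_R\|_*+2\sigma$. As in \eqref{eq:cone}, the subgradient inequality at $\bm H_R$ yields
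$$
\|\bm X\|_*\le3\sqrt R\,\|\bm X\|_F+2\sigma .
$$
If $\|\bm X\|_*>4\sqrt R\|\bm X\|_F$, this gives $\|\bm X\|_F\le2\sigma/\sqrt R$. Otherwise $\G^*\bm X$ is a multiple of a vector in $\Omega$, and $\epsilon\|\bm X\|_F\le\|\mathcal A(\tilde{\bm x}-\hat{\bm x})\|_2\le2\delta$.
\end{proof}

Let $\bm T(\bm x)=[x_{N-1+i-j}]_{i,j=0}^{N-1}$. As noted in \cite{CQXY}, this Toeplitz matrix is $\bm H(\bm x)$ with its columns reversed, so the two have the same singular values.

\begin{corollary}[Toeplitz Matrix Reconstruction]
Theorems \ref{thm:main} and \ref{thm:uniform} remain true, with the same $\kappa$, when $\bm H(\cdot)$ is replaced by $\bm T(\cdot)$ in their statements and in \eqref{eq:min}.
\end{corollary}

\section{Examples}\label{sec:ex}

We close by estimating $\kappa$ for the signals discussed in the introduction. Let $\bm V\in\mathbb C^{N\times R}$ have as columns the vectors $(z_k^j)_{j<N}$, scaled to unit length.

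\begin{proposition}\label{prop:kappa}
Let $\hat{\bm x}$ be given by \eqref{eq:signal}.
\begin{enumerate}
\item[(a)] If $\|\bm V^*\bm V-\bm I\|_2\le\nu\le1/2$, then $\kappa\ge(1-5\nu^2)R$ for all nonzero amplitudes $c_k$.
\item[(b)] If all $z_k$ are real and all $c_k$ are positive, then $\kappa\le2+\ln N$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) After multiplying the columns of $\bm V$ by scalars of modulus one, we have $\hat{\bm H}=\bm V\bm C\bm V^T$ with $\bm C$ positive diagonal. Write $\bm V=\bm Q\bm S$, where $\bm S=(\bm V^*\bm V)^{1/2}$ and $\bm Q^*\bm Q=\bm I$. The eigenvalues $t_i$ of $\bm S^2$ sum to $R$ and satisfy $|t_i-1|\le\nu$.

Suppose that $\bm S\bm C'=\bm O\bm C''$, with $\bm O$ unitary and $\bm C',\bm C''$ positive definite. Then $\bm O^*\bm S=\bm C''(\bm C')^{-1}$ has positive eigenvalues, and their product is $\det\bm S$. Hence $\tr(\bm O^*\bm S)\ge R+\ln\det\bm S$, and
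\begin{equation}\label{eq:polar}
\|\bm O-\bm S\|_F^2=2R-2\tr(\bm O^*\bm S)\le\sum_i(t_i-1-\ln t_i)\le\nu^2R .
\end{equation}
Take the polar decompositions $\bm S\bm C=\bm O_1\bm C_1$ and $\bm S\bm C_1^T=\bm O_2\bm C_2$. Then $\hat{\bm H}=\bm Q\bm O_1\bm C_2^T\bm O_2^T\bm Q^T$, so its polar factor is $\bm U\bm U^T=\bm Q\bm O_1\bm O_2^T\bm Q^T$. Applying \eqref{eq:polar} to $\bm O_1$ and $\bm O_2$ gives
$$
\|\bm U\bm U^T-\bm V\bm V^T\|_F^2=\|\bm O_1\bm O_2^T-\bm S\bm S^T\|_F^2\le(1+\|\bm S\|_2)^2\nu^2R\le5\nu^2R .
$$
The matrix $\bm H=\bm V\bm V^T$ is Hankel and satisfies $\mathcal P\bm H=\bm0$. Therefore
$$
\kappa\ge2\ip{\bm s}{\G^*\bm H}-\|\bm H\|_F^2=2\ip{\bm U\bm U^T}{\bm H}-\|\bm H\|_F^2=R-\|\bm U\bm U^T-\bm H\|_F^2\ge(1-5\nu^2)R .
$$

(b) Here $\hat{\bm H}$ is positive semidefinite, so $\bm I\in\mathfrak S$. The numbers $K_{2i}$ are odd, are at most $N$, and take each value at most twice. Hence $\kappa\le\|\G^*\bm I\|_2^2=\sum_{i<N}1/K_{2i}\le2+\ln N$.
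\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Apply Theorem \ref{thm:main} with $\epsilon=\sqrt R\,L^{1/3}$, which tends to infinity and is $o(\sqrt{RL})$. Part (a) follows from $\kappa\le R$. In part (b), $\bm V^*\bm V=\bm I$ for frequencies on the grid. For separated frequencies, the inequality of Montgomery and Vaughan \cite{MV} gives $\|\bm V^*\bm V-\bm I\|_2\le1/(N\Delta)$. In both cases $\kappa/R\to1$ by Proposition \ref{prop:kappa}(a).
\end{proof}

Frequencies drawn independently and uniformly, as in the experiments of \cite{CQXY}, satisfy $\mathsf P(N\Delta<t)\le R^2t/N$. For $R=o(\sqrt N)$, the worst-case threshold $R\ln(N/R)$ is therefore also the typical one.

\end{document}
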